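\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Number of correlation functions versus noise tolerance\\ in tests of $n$-particle nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of correlation functions needed to rule out Svetlichny's hybrid local-nonlocal models is determined. It is shown that any no-signaling statistics collected at fewer than $2n$ joint settings of $n$ observers admit a hybrid model. The minimum is therefore exactly $2n$, and six for three particles, which answers a question of Cereceda. A recently proposed inequality with $2n$ terms is proved to have the largest relative violation possible at that size. The cost of a larger violation is also found. For $\varepsilon$ below an absolute constant, the least number of $n$-particle correlation functions with which quantum mechanics can exceed the hybrid bound by a factor $1+\varepsilon$ is $\exp\Theta[\ln n+n\varepsilon\ln(1/\varepsilon)]$. With two settings per observer it is $\exp\Theta[\ln n+n\sqrt{\varepsilon}\ln(1/\varepsilon)]$.
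\end{abstract}

\maketitle

An experiment may prove that $n$ particles are all entangled with one another without proving that they all take part in a nonlocal correlation. For the second conclusion one has to exclude the hybrid models of Svetlichny \cite{Svetlichny}. In these models the particles fall, in each run, into two groups that behave arbitrarily inside but are only locally correlated with each other. Svetlichny's inequality excludes them with eight correlation functions for $n=3$, and its generalizations \cite{SS02,CGPRS02} use $2^n$. Cereceda \cite{Cereceda} showed that the four functions in Mermin's inequality \cite{Mermin}, although they can certify three-particle entanglement, always have a hybrid model. He asked for the smallest number that will do.

In this paper we answer this question for every $n\geq3$, and we find how the answer changes when the test has to withstand noise. Let $H$ and $Q$ be the hybrid and quantum bounds of a linear combination of $K$ correlation functions, each involving all $n$ particles. We prove three statements. (i) No experiment with fewer than $2n$ joint settings can exclude hybrid models, whatever the number of local settings and outcomes, and even if the full outcome distributions are recorded. (ii) If $K=2n$, then
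\begin{equation}
Q/H\leq\sqrt{1+(n-1)^{-2}} .
\label{best}
\end{equation}
(iii) Let $K_n(\varepsilon)$ be the least $K$ that allows $Q\geq(1+\varepsilon)H$, and let $K^{(2)}_n(\varepsilon)$ be the same quantity for at most two settings per observer. There is an absolute constant $\varepsilon_0>0$ such that, for all $n\geq3$ and $0<\varepsilon\leq\varepsilon_0$,
\begin{align}
\ln K_n(\varepsilon)&\asymp\ln n+n\,\varepsilon\ln(1/\varepsilon),\label{many}\\
\ln K^{(2)}_n(\varepsilon)&\asymp\ln n+n\sqrt{\varepsilon}\,\ln(1/\varepsilon).\label{two}
\end{align}
Here $\asymp$ means that the ratio of the two sides lies between positive absolute constants.

The closest earlier work is that of Batle, Bia{\l}ecki, and Bednorz \cite{BBB}. They gave an inequality with $2n$ correlation functions for which $H=2(n-1)$ and $Q=2\sqrt{1+(n-1)^2}$. The sufficiency of $2n$ functions, and the fact that (\ref{best}) is attained, are thus due to them. Building on Ref.~\cite{Baccari}, they also certify $n$-particle entanglement with just four joint settings. Related sums of two-party inequalities were used against no-signaling groups in Ref.~\cite{CAA}, and the complementary question of which \textit{states} admit hybrid models is treated in Ref.~\cite{LSZ}. To our knowledge, it was not known whether $2n$ is minimal, nor whether the small margin of order $1/n^2$ in Ref.~\cite{BBB} can be avoided. Our bounds apply to every inequality of a given size, and the inequalities we construct to match them reach a margin of order $1/n$ with polynomially many terms.

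Let the $n$ observers use a finite set $T$ of joint settings $x=(x_1,\ldots,x_n)$, with $K=|T|$. A \textit{cut} is a division of the observers into nonempty groups $S$ and $\bar S$. We write $x_S$ for the part of $x$ belonging to $S$, and $T_S$ for the set of distinct $x_S$ with $x\in T$. In a hybrid model, a hidden variable selects a cut and fixes the outcomes in $S$ as functions of $x_S$, and those in $\bar S$ as functions of $x_{\bar S}$. For outcomes $\pm1$, let $E(x)$ be the mean of their product, and consider
\begin{equation}
I=\sum_{x\in T}c_xE(x),\qquad c_x\neq0,\quad s_x=\operatorname{sgn}c_x .
\end{equation}
Then $H$ is the maximum of $I$ over all cuts and all $E(x)=f(x_S)g(x_{\bar S})$ with $f,g=\pm1$, while $Q$ is the supremum of $I$ over quantum states and measurements. If noise multiplies every correlation function by a common factor, a violation survives as long as that factor exceeds $H/Q$.

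We begin with statement (i). For each cut, form the bipartite graph $\Gamma_S$ with vertex classes $T_S$ and $T_{\bar S}$, in which each $x\in T$ is an edge joining $x_S$ to $x_{\bar S}$. If $\Gamma_S$ has no cycle, any no-signaling statistics on $T$ have a hybrid model, by the usual gluing of distributions along a tree \cite{Vorobev}. Indeed, each vertex carries a distribution for the outcomes of its group, and by no-signaling this is the same for all edges that meet there. Draw the outcomes at one vertex of each tree, and proceed outward using the conditional distribution on each edge. The list of all the outcomes drawn is a hidden variable that reproduces the statistics.

Suppose, then, that every $\Gamma_S$ contains a cycle. We claim that for every nonempty proper set $R$ of observers there is an $i\notin R$ with
\begin{equation}
|T_{R\cup\{i\}}|\geq|T_R|+2 .
\label{grow}
\end{equation}
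Say that $i\notin R$ \textit{splits} $r\in T_R$ if two points of $T$ with $x_R=r$ have different $x_i$. The cycle in $\Gamma_{\{i\}}$ supplies two points that differ only at $i$, so $i$ splits at least one element. If the claim fails, each $i\notin R$ splits exactly one. Take an element $r$ that is split, and let $S$ consist of all the observers outside $R$ who split it. The cycle in $\Gamma_S$ passes through two distinct vertices in $T_{\bar S}$. Each of these is the common restriction of two points of $T$ that differ at some $j\in S$. Observer $j$ then splits the $R$-part of that vertex, and this part must be $r$. The two vertices thus agree on $R$, so they differ at an observer outside $R\cup S$. But that observer splits $r$ and should belong to $S$. This contradiction proves (\ref{grow}).

Starting from any one observer $i$ and applying (\ref{grow}) $n-1$ times, we get
\begin{equation}
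K\geq|T_{\{i\}}|+2(n-1)\geq2n ,
\label{count}
\end{equation}
because the cycle in $\Gamma_{\{i\}}$ requires $|T_{\{i\}}|\geq2$. This proves (i).

Let us next exhibit a family of inequalities whose sizes run from this minimum up to $2^n$. Give each observer the settings $0$ and $1$, and let $|x|$ be the number of ones in $x$. For $1\leq k\leq n-1$ put
\begin{equation}
I_k=\sum_{x:\;x_2+\cdots+x_n\leq k}(-1)^{|x|(|x|-1)/2}E(x),
\label{family}
\end{equation}
and write $P_k=\sum_{j\leq k}\binom{n-2}{j}$. Every cut separates observer 1 from some observer $j$. Collect the terms of $I_k$ into $P_k$ classes according to the settings of the other $n-2$ observers. If these settings contain exactly $k$ ones, the class has two terms. Otherwise it has four, whose coefficients multiply to $-1$, while the four values of $f(x_S)g(x_{\bar S})$ multiply to $+1$. In both cases the class contributes at most 2, so $H\leq2P_k$.

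For the Greenberger-Horne-Zeilinger (GHZ) state, spin measurements in the equatorial plane at azimuths $\phi_j$ give $E=\cos(\phi_1+\cdots+\phi_n)$. Take $\phi_1=-\alpha$ for $x_1=0$, $\phi_1=\alpha$ for $x_1=1$, and $\phi_j=\pi x_j/2$ for $j\geq2$. Each string $(x_2,\ldots,x_n)$ then contributes $2\cos\alpha$ if it has an even number of ones, and $2\sin\alpha$ otherwise. By Pascal's rule the two kinds of string number $P_k$ and $P_{k-1}$, in some order. The best $\alpha$ therefore gives $I_k=2(P_k^2+P_{k-1}^2)^{1/2}$. Since $\binom{n-2}{k}\leq P_{k-1}(n-1-k)/k$, we have $P_{k-1}/P_k\geq k/(n-1)$. Hence
\begin{equation}
\frac QH\geq\sqrt{1+\frac{k^2}{(n-1)^2}},\qquad
K\leq2\Big[\frac{e(n-1)}{k}\Big]^k .
\end{equation}
For $\varepsilon\leq1/3$, the choice $k=\lceil(n-1)\sqrt{3\varepsilon}\,\rceil$ proves the upper bound in (\ref{two}).

The member $k=n-1$ of this family is the $n$-particle Svetlichny inequality. The member $k=1$ is the inequality of Ref.~\cite{BBB}, which together with (i) fixes the minimum at $2n$. For three particles, with primes marking the setting 1, it reads
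\begin{align}
&E(ABC)+E(A'BC)+E(AB'C)+E(ABC')\nonumber\\
&\qquad-E(A'B'C)-E(A'BC')\leq4 ,
\end{align}
and the GHZ state gives $2\sqrt5$.

To bound arbitrary inequalities we use Tsirelson's description of quantum correlations by vectors \cite{Tsirelson}. We may assume that the state is pure and that the observables square to the identity. Single out an observer $i$. Let $\mathbf v_a$ be the result of applying that observer's observable $a$ to the state, and let $\mathbf w_x$ be the result of applying the observables of all the others. These are unit vectors, and $E(x)=\mathbf v_{x_i}\cdot\mathbf w_x$, where the dot is the real part of the scalar product. Define $\theta_x\in[0,\pi]$ by $\cos\theta_x=s_xE(x)$, and call $\ell(\theta)=1-\cos\theta$ the \textit{loss} at angle $\theta$. Thus $I=\sum_x|c_x|[1-\ell(\theta_x)]$. If $x$ and $y$ differ only at $i$, then $\mathbf w_x=\mathbf w_y$, and so the angle $\gamma_{xy}$ between $s_x\mathbf v_{x_i}$ and $s_y\mathbf v_{y_i}$ obeys
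\begin{equation}
\gamma_{xy}\leq\theta_x+\theta_y .
\label{triangle}
\end{equation}

We can now prove (ii). Let $K=2n$ and $Q>H$, and put $C=\sum_x|c_x|$ and $b=\min_x|c_x|$. On a graph without cycles one can solve $f(x_S)g(x_{\bar S})=s_x$ edge by edge, which would give $H=C\geq Q$. So every $\Gamma_S$ has a cycle, and by (\ref{count}) every observer has exactly two settings. Deleting a point with $|c_x|=b$ leaves $2n-1$ points, and hence a cut without cycles. It follows that $H\geq C-2b$. On the other hand $I\leq C-bL$, with $L=\sum_x\ell(\theta_x)$. As $C\geq2nb$, inequality (\ref{best}) will follow from
\begin{equation}
L\geq L_n\equiv2n-2\sqrt{1+(n-1)^2}.
\label{Ln}
\end{equation}
Note that $L_n$ increases with $n$ and stays below 2.

Regard $T$ as a subset of the vector space $\mathbb F_2^n$, with basis $e_1,\ldots,e_n$. For each $i$, the set $T$ contains two pairs $\{x,x+e_i\}$ and $\{y,y+e_i\}$ with $s_xs_{x+e_i}=-s_ys_{y+e_i}$. Otherwise all the signs could be matched across the cut $\{i\}$, giving $H=C$. These four points form an affine plane $Z_i$. The angles $\gamma$ of the two pairs are supplementary, so (\ref{triangle}) gives
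\begin{equation}
\sum_{x\in Z_i}\theta_x\geq\pi .
\label{plane}
\end{equation}
We shall combine this with an elementary fact: if $j\geq2$ angles in $[0,\pi]$ add up to at least $\Sigma$, where $0\leq\Sigma\leq\pi$, their total loss is at least $j\ell(\Sigma/j)$. To see this, lower the angles until their sum is $\Sigma$. If one of them exceeds $\pi/2$, replace it and another by their mean, which does not raise the loss. Then use the convexity of $\ell$ on $[0,\pi/2]$.

Now choose two points $p,q\in T$, in a way specified below. If $\theta_p+\theta_q\geq\pi$ then $L\geq2$, so we may assume $2\varphi\equiv\pi-\theta_p-\theta_q>0$. Start from the affine line $V=\{p,q\}$. As long as $V\neq\mathbb F_2^n$, some plane $Z_i$ is not contained in $V$, and we replace $V$ by the affine span of $V\cup Z_i$. The plane has two, three, or four \textit{new} points outside the old $V$, and the dimension rises by at most one, two, or three, respectively. No point is new twice, and $n-1$ dimensions are gained in all. If in every step the new points carry a loss of at least $2\ell(\varphi)$ per dimension gained, then
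\begin{align}
L&\geq2\ell(\tfrac\pi2-\varphi)+2(n-1)\ell(\varphi)\nonumber\\
&=2n-2\sin\varphi-2(n-1)\cos\varphi\geq L_n .
\label{sweep}
\end{align}
Three cases cover all possibilities.

First, suppose that any two of the planes share at least two points. Among the pairs of points lying in a common plane, let $p,q$ have the largest sum of angles, and adjoin their plane first. Every step then brings two new points, whose angles add up to at least $2\varphi$ by (\ref{plane}). So (\ref{sweep}) applies.

Second, suppose that two planes share at most one point and that $n\leq6$. If the planes are disjoint, $L\geq8\ell(\pi/4)>2$. If they share a point with angle $\theta$, put $z=\cos[(\pi-\theta)/3]$. Then
\begin{equation*}
L\geq\ell(\theta)+6\ell\Big(\frac{\pi-\theta}3\Big)=7+4z^3-9z\geq7-3\sqrt3 .
\end{equation*}
This suffices, since $7-3\sqrt3>1.803>12-2\sqrt{26}=L_6$.

Third, suppose that $n\geq7$. Let $\theta_p\geq\theta_q$ be the two largest of all the angles, and put $\zeta=(\pi-\theta_p)/3=(2\varphi+\theta_q)/3$. Steps with two, three, or four new points bring losses of at least $2\ell(\varphi)$, $3\ell(\zeta)$, or $4\ell(\pi/4)>1$. The loss per dimension is thus at least
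\begin{equation*}
\lambda=\min\{2\ell(\varphi),\tfrac32\ell(\zeta),\tfrac13\}.
\end{equation*}
If $\theta_q\geq2\varphi$, then $\varphi\leq\pi/6$ and $4\varphi/3\leq\zeta\leq\pi/3$. Convexity then gives $\lambda=2\ell(\varphi)$, and (\ref{sweep}) applies. If $\theta_q<2\varphi$, write $\ell(\theta_p)+\ell(\theta_q)=2-\Delta$, where
\begin{equation*}
\Delta=\cos\theta_q-\cos3\zeta=2\sin\varphi\,\sin(\varphi+\theta_q).
\end{equation*}
The first form shows that $\Delta\leq2$ and $\Delta\leq\ell(3\zeta)\leq9\ell(\zeta)$. The second shows that $\Delta\leq6\sin^2\varphi\leq12\ell(\varphi)$. Hence $\Delta\leq6\lambda$, and $L\geq2-\Delta+(n-1)\lambda\geq2$. This completes the proof of (ii).

We turn to the lower bounds in (iii). The idea is that, when $T$ is small, the settings of $n-1$ observers nearly determine that of the last one. Normalize $I$ so that $\mu_x=|c_x|$ is a probability distribution. An \textit{$i$-line} is a maximal set of points of $T$ that agree outside position $i$. Let $\mu_i(x)$ be the weight of the $i$-line through $x$, and write $y\sim_ix$ if $y$ is another point of that line. On real functions on $T$, with the scalar product $\langle h,h'\rangle=\sum_x\mu_xh_xh'_x$, define
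\begin{equation}
(Mh)_x=\frac1n\sum_i\sum_{y\sim_ix}\frac{\mu_y}{\mu_i(x)}\,h_y .
\end{equation}
This operator is self-adjoint, has nonnegative entries, and has norm $\Lambda\leq1$. We first show that, when $\Lambda>0$,
\begin{equation}
\ln K\geq\tfrac14\,n\Lambda^2\ln(2/\Lambda).
\label{FK}
\end{equation}
The right side increases with $\Lambda$ on $(0,1]$. This is a weighted, many-letter counterpart, with a worse constant, of Samorodnitsky's eigenvalue bound for subsets of the binary cube \cite{Samorodnitsky}.

Take $h\geq0$ of unit norm with $\langle h,Mh\rangle=\Lambda$, so that $\nu_x=\mu_xh_x^2$ is a probability distribution. Draw $i$ uniformly, and then an $i$-line according to $\nu$. Let $\rho$ be the conditional distribution of $\nu$ on that line, let $\eta$ be its entropy, and put $z=(1-\sum_x\rho_x^2)^{1/2}$. The Cauchy-Schwarz inequality, applied on each line to $\sum_{x\neq y}\sqrt{\nu_x\nu_y}\sqrt{\mu_x\mu_y}/\mu_i(x)$, gives $\Lambda\leq\mathbb E z$. Next, the entropy of $x_i$ given all the other settings is at most its entropy given $x_1,\ldots,x_{i-1}$. The chain rule therefore gives
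\begin{equation}
\mathbb E\eta\leq(\ln K)/n .
\label{entropy}
\end{equation}
It remains to compare $\eta$ with $z$. We always have $\eta\geq\sum_x\rho_x(1-\rho_x)=z^2$. Also, $\beta=1-\max_x\rho_x$ satisfies $z^2/2\leq\beta\leq z^2$, and all probabilities but the largest are at most $\beta$. For $z<1/e$ this yields $\eta\geq\beta\ln(1/\beta)\geq z^2\ln(1/z)$. Thus $\eta\geq z\Phi(z)$, where $\Phi(z)=z\max\{1,\ln(1/z)\}$ is increasing. The values $z>\Lambda/2$ contribute at least $\Lambda/2$ to $\mathbb Ez$. So $\mathbb E\eta\geq(\Lambda/2)\Phi(\Lambda/2)$, and (\ref{FK}) follows.

A small $\Lambda$ leads to a good hybrid model. Isolate a uniformly chosen observer $i$, who answers setting $a$ with a sign $\alpha_a$ listed in the hidden variable. The others know on which $i$-line the actual setting $x$ lies. They guess a point $y$ of that line with probability proportional to $\mu_y$, and return outcomes whose product is $s_y\alpha_{y_i}$. The term $x$ then contributes $+\mu_x$ if $s_x\alpha_{x_i}=s_y\alpha_{y_i}$, and $-\mu_x$ otherwise. Independent unbiased signs $\alpha_a$ give
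\begin{equation}
H\geq1-\langle1,M1\rangle\geq1-\Lambda .
\label{Hlow}
\end{equation}
Alternatively, fix a quantum realization and let $\alpha_a$ be the sign of the projection of $\mathbf v_a$ on a random direction, as in Ref.~\cite{GW}. The two signs then disagree with probability $\gamma_{xy}/\pi$, and (\ref{triangle}) gives $H\geq1-(4/\pi)\langle\theta,M1\rangle$. Since $\ell(\theta)\geq2\theta^2/\pi^2$ on $[0,\pi]$, the quantum value obeys
\begin{equation}
I-H\leq\frac4\pi\Lambda\|\theta\|-\frac2{\pi^2}\|\theta\|^2\leq2\Lambda^2 .
\end{equation}
Hence $Q\geq(1+\varepsilon)H$ requires $\varepsilon(1-\Lambda)\leq2\Lambda^2$, and so $\Lambda\geq\sqrt\varepsilon/2$ when $\varepsilon\leq1$. Together with (\ref{FK}) and $K\geq2n$, this is the lower bound in (\ref{many}).

With two settings per observer, the gap is only of fourth order in $\Lambda$. Call $\{x,y\}\subset T$ an \textit{$i$-pair} if $y=x+e_i$. Put $m_{xy}=\min\{\mu_x,\mu_y\}$ on such pairs and $m_{xy}=0$ otherwise, and define
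\begin{equation*}
(Wh)_x=\frac1n\sum_y\frac{m_{xy}}{\mu_x}\,h_y,\qquad D=W1 .
\end{equation*}
The entries of $W$ are nonnegative and at most twice those of $M$. So $\|W\|\leq\delta\equiv2\Lambda$, $\|D\|\leq\delta$, and $0\leq D_x\leq1$. Modify the model so that the group always guesses a heaviest point of its line, and so that $\alpha_0=\alpha_1$ with probability $(1+\mathbf v_0\cdot\mathbf v_1)/2$. The other point of an $i$-pair then gets the wrong sign with probability $\ell(\gamma_{xy})/2$. Writing $\xi_x=\sqrt{\ell(\theta_x)}$ and $\Delta_{xy}=\ell(\gamma_{xy})-\xi_x^2-\xi_y^2$, we obtain
\begin{equation}
I-H\leq\frac1n\sum_{\{x,y\}}m_{xy}\Delta_{xy}-\sum_x\mu_x(1-D_x)\xi_x^2 .
\label{gap}
\end{equation}
Let $\tau_i=(1-|\mathbf v_0\cdot\mathbf v_1|)^{1/2}$, a number common to all $i$-pairs. Every $i$-pair satisfies
\begin{equation}
\xi_x+\xi_y\geq\tau_i,\quad\Delta_{xy}\leq2\xi_x\xi_y,\quad\Delta_{xy}\leq\sqrt2\,\tau_i .
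\label{three}
\end{equation}
The first two relations follow from $\tau_i\leq\sqrt{\ell(\gamma_{xy})}\leq\xi_x+\xi_y$, where the last step is the triangle inequality for chords. The third holds for $\gamma_{xy}\leq\pi/2$ because then $\ell(\gamma_{xy})=\tau_i^2$. For $\gamma_{xy}>\pi/2$ it holds because $\xi_x^2+\xi_y^2\geq2-|s_x\mathbf v_{x_i}+s_y\mathbf v_{y_i}|=2-\sqrt2\,\tau_i$.

Let $F=\{x:D_x>3/4\}$, let $\chi$ be its indicator function, and put $t=\|(1-\chi)\xi\|$. Then $\|\chi\|\leq4\delta/3$ and, since $\xi_x\leq\sqrt2$, also $\|\xi\|\leq t+2\delta$. The last sum in (\ref{gap}) is at least $t^2/4$. The pairs not contained in $F$ contribute at most $2\langle(1-\chi)\xi,W\xi\rangle\leq2\delta t\|\xi\|$ to the first term. For an $i$-pair inside $F$, put $a_j(x)=m_{x,x+e_j}/\mu_x\in[0,1]$. Then
\begin{equation*}
\frac1n\sum_j\min\{a_j(x),a_j(y)\}\geq D_x+D_y-1>\frac12 .
\end{equation*}
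Whenever the minimum is nonzero, $\{x+e_j,y+e_j\}$ is again an $i$-pair. The first relation in (\ref{three}) thus gives $(W\xi)_x+(W\xi)_y\geq\tau_i/2$. By the third, the pairs inside $F$ contribute at most $2\sqrt2\,\langle W\chi,W\xi\rangle\leq4\delta^3\|\xi\|$. For $\delta\leq1/16$ we conclude that
\begin{align}
I-H&\leq(2\delta t+4\delta^3)(t+2\delta)-t^2/4\nonumber\\
&\leq8\delta^4+\tfrac{17}4\delta^2t-t^2/8\leq45\,\delta^4 .
\end{align}
In view of (\ref{Hlow}), $Q\geq(1+\varepsilon)H$ now requires either $\Lambda>1/32$ or $\varepsilon(1-\Lambda)\leq720\Lambda^4$. For $\varepsilon\leq1$, both alternatives give $\Lambda\geq\varepsilon^{1/4}/32$. With (\ref{FK}) and $K\geq2n$, this completes the proof of (\ref{two}).

It remains to construct inequalities that attain the upper bound in (\ref{many}). We assemble them from blocks based on the chained Bell inequality \cite{BC}. Each block has setting labels of its own. In a block, the observers in a set $R$ of size $r\geq2$ have settings in $\mathbb Z_N$, with $N\geq3$ odd, and the others have one fixed setting. For a given integer $a$, the terms with positive coefficient have settings adding up to $a$ modulo $N$, and those with negative coefficient have settings adding up to $a-1$. The \textit{weight} of a collection of terms is the sum of the absolute values of their coefficients, and the negative terms will always have weight $N$.

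On the GHZ state, assign to the setting $x_j$ the azimuth $\omega x_j$, with $\omega=\pi(N-1)/N$, and to the fixed settings the azimuth 0. Subtract $a\omega$ from the azimuths of one observer. Then $E=1$ on the positive terms and $E=-\cos(\pi/N)$ on the negative ones. The quantum value of a block thus falls short of its weight by $N\ell(\pi/N)<5/N$. To bound the hybrid value we look for \textit{chains}, that is, collections of $N$ positive and $N$ negative terms over which the product of $f(x_S)g(x_{\bar S})$ is always $+1$. As $N$ is odd, at least one term of every chain takes the wrong sign.

A block of the first kind has $a=0$ and contains all points of $\mathbb Z_N^R$ with sum $0$ or $-1$, each with weight $N^{2-r}$. This is a known multipartite form of the chained inequality \cite{Aolita,PAP}. Its weight is $2N$. If a cut separates two members of $R$, fixing all the other settings divides the block into $N^{r-2}$ chains. The hybrid value for that cut then falls short of the weight by at least 2.

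A block of the second kind is much sparser. Let $1\leq a\leq r/2+1$. Choose $q\in\mathbb Z_N^R$ with invertible entries that add up to zero, using pairs $(1,-1)$ and, for odd $r$, one triple $(1,1,-2)$. For each $t\in\mathbb Z_N$ and each $u\in\{0,1\}^R$ with $|u|=a$ or $a-1$, include a term at the point $tq+u$ with weight $1/\binom r{a-1}$. Terms at coinciding points are counted separately. The weight of the block is $N(r+1)/a$. Suppose that $S\cap R=\{j\}$, and fix $u$ with $|u|=a-1$ and $u_j=0$. As $t$ varies, the terms at $tq+u$ and $tq+u+e_j$ form a chain, because their factors $g$ agree in pairs and every setting of observer $j$ occurs twice. There are $\binom{r-1}{a-1}$ such chains, with no term in common. The hybrid value for that cut therefore falls short of the weight by at least $2(r-a+1)/r\geq1$.

To cover all cuts we choose the sets $R$ at random on dyadic scales, a device familiar from Ref.~\cite{VV}. Let $n\geq16$, fix an integer $m$ with $2\leq m\leq n/8$, and let $N_\sigma$ be the least odd integer not below $1000\sqrt\sigma$. We use one type of block of the first kind, with $r=\lceil2n/m\rceil$ and $N=N_1$. For each $\sigma=1,2,4,\ldots$ below $m$, we also use one type of the second kind, with
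\begin{equation*}
r=\Big\lfloor\frac n{4\sigma}\Big\rfloor,\qquad a=\Big\lceil\frac{\sigma r}{2m}\Big\rceil,\qquad N=N_\sigma .
\end{equation*}
These values satisfy $r\geq2$, $a-1\leq r/2$, $(r+1)/a\leq3m/\sigma$, and $a\leq n/(4m)$.

Let $S$ be the smaller side of a cut, and let $R$ be uniformly random of size $r$. If $|S|\geq m$, the cut divides the set $R$ of a block of the first kind with probability at least $1-2e^{-2}$. If $|S|<m$, take the type with $\sigma\leq|S|<2\sigma$. The mean $\kappa$ of $X=|S\cap R|$ then lies in $[1/6,1/2]$, and
\begin{equation*}
\Pr(X=1)\geq\mathbb E[X-X(X-1)]\geq\kappa-\kappa^2>1/8 .
\end{equation*}
Thus, for every cut, a random block of some type has a hybrid shortfall of at least 1 with probability above $1/8$. Draw $128n$ independent blocks of each type. By Hoeffding's inequality \cite{Hoeffding}, the fraction of such blocks within that type is below $1/16$ with probability at most $e^{-n}$. There are fewer than $2^n$ cuts, so some draw is good for all of them.

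Fix such a draw, average the blocks of each type, and let $I$ be the sum of these averages. The bound $H$ lies below the weight of $I$ by at least $1/16$. The GHZ value lies below it by less than $0.005\,(1+\sum_\sigma\sigma^{-1/2})<1/32$. The weight itself is at most $2N_1+\sum_\sigma3mN_\sigma/\sigma=O(m)$. There are $O(n\ln n)$ blocks, each with at most $2N_1^{\lceil2n/m\rceil}$ or $N_\sigma(4em)^{n/(4m)}$ terms. Consequently, for an absolute constant $0<c\leq1$,
\begin{equation}
\frac QH\geq1+\frac cm,\qquad\ln K=O\Big(\ln n+\frac nm\ln m\Big).
\end{equation}
For $\varepsilon\leq\varepsilon_0\equiv\min\{c/2,1/3\}$, the choice $m=\min\{\lfloor c/\varepsilon\rfloor,\lfloor n/8\rfloor\}$ gives the upper bound in (\ref{many}). For $n<16$ that bound is supplied by Svetlichny's inequality, which has $Q/H=\sqrt2$. Statement (iii) is now proved.

We add two remarks on scope. First, the bound $H$ is unchanged if signaling is forbidden inside the groups \cite{Bancal}, since any $f(x_S)$ is produced by outcomes that are uniformly random apart from their product. All our results on $n$-particle correlation functions, including the minimum $2n$, therefore hold for that definition too. The extension in (i) to full outcome distributions refers to Svetlichny's original definition. Second, although (ii) and (iii) concern correlation functions, an exponential cost is present in any test. Apply (\ref{entropy}) to the distribution with which the joint settings are chosen. Since $\max_x\rho_x\geq e^{-\eta}$, for some $i$ one can select a point on each $i$-line so that the selected points have total probability at least $K^{-1/n}$. Their graph $\Gamma_{\{i\}}$ has no cycle, so one hybrid model reproduces all their statistics exactly. If every hybrid model is to fail on settings of total probability at least $\varepsilon$, one thus needs $K\geq(1-\varepsilon)^{-n}$, for any number of outcomes and in any no-signaling theory.

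In summary, while four joint settings can certify the entanglement of any number of particles, the minimum for $n$-particle nonlocality is $2n$. For three particles, five correlation functions never suffice, and the best ratio $Q/H$ available with six is $\sqrt5/2$. With polynomially many functions, the best relative violation is of order $1/n^2$ for two settings per observer and of order $1/n$ in general. A relative violation that does not fade as $n$ grows requires exponentially many. We have not optimized the constants implicit in Eqs.~(\ref{many}) and (\ref{two}), and their best values remain to be found.

\end{document}
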